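\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\newcommand{\df}[1]{\emph{#1}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\lcr}{\operatorname{lcr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Recognizing Cubic 1-Planar Graphs Is Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is $k$-planar if it can be drawn in the plane with at most $k$
crossings on each edge. Pupyrev recently proved that $30$ is the first order
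at which a cubic graph can fail to be 1-planar, and left open the complexity
of deciding which cubic graphs are 1-planar. We show that this problem is
\NP-complete, even for 3-connected cubic graphs that become planar when one
edge is deleted. In fact, for every $\varepsilon>0$, it is \NP-hard to tell
whether such a graph on $N$ vertices is 1-planar or not even
$N^{1/8-\varepsilon}$-planar. Hardness was previously known for maximum
degree $20$, and inapproximability for constant factors.

The proof uses no computation. We introduce foldability, which asks whether a
5-colored graph can be made planar by identifying vertices of equal color, and
show that it is \NP-hard. We then represent the five colors by grids of five
very different sizes. Grids of the same size can pass through each other,
whereas grids of different sizes cannot.
\end{abstract}

\section{Introduction}

Graphs that can be drawn with few crossings on each edge form a basic
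generalization of planar graphs~\cite{R65,KLM17}. A graph is \df{$k$-planar}
if it has a drawing with at most $k$ crossings per edge, and the least such $k$
is its \df{local crossing number}, $\lcr(G)$. Already the case $k=1$ is
\NP-complete~\cite{GB07,KM13}.

Cubic graphs are the sparsest regular graphs for which 1-planarity is in
question, and they have proved difficult to analyze. Building on a SAT-based
solver~\cite{oops}, Pupyrev~\cite{P26} showed that all cubic graphs with at most
$28$ vertices are 1-planar and that two cubic graphs with $30$ vertices are not.
This settles exactly where non-1-planarity begins. The same paper singles out
the question of what happens for arbitrary order.

\begin{problem}[\cite{P26}]\label{prob:1}
How hard is it to decide whether a given cubic graph is 1-planar?
\end{problem}

Recognition is known to be \NP-complete for 3-connected graphs~\cite{ABGR15},
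for graphs of bounded bandwidth~\cite{BCE18}, and for \df{near-planar} graphs,
that is, graphs that become planar after the deletion of one edge. The last
result, by Cabello and Mohar~\cite{CM13}, holds for maximum degree $20$, which
is the best degree bound we know of. For larger $k$, Urschel and
Wellens~\cite{UW21} proved that it is \NP-hard to distinguish $\lcr(G)\le k$ from
$\lcr(G)\ge 2k$. Gima, Kobayashi, and Okada~\cite{GKO25} excluded every
constant-factor approximation, using graphs of unbounded degree.

The usual way to control a drawing is to make an edge uncrossable by replacing
it with many short parallel paths. This needs vertices of large degree. For the
ordinary crossing number, such vertices can be replaced by cubic
grids~\cite{H06,PSS11}, because crossing a grid is expensive in total. For
1-planarity the total is irrelevant. The crossings can be spread over the grid,
and two cubic grids can be drawn across each other with one crossing per edge.

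In this paper, we answer Problem~\ref{prob:1}: recognition is \NP-complete, even
for 3-connected near-planar cubic graphs. More strongly, for every
$\varepsilon>0$ it is \NP-hard to distinguish, among such graphs of order $N$,
\[
\lcr(G)\le 1 \qquad\text{from}\qquad \lcr(G)>N^{1/8-\varepsilon}
\]
(Theorem~\ref{thm:main}). Thus the degree bound drops from $20$ to the optimal
value $3$, the hardness holds for every fixed $k$, and the inapproximability
factor becomes polynomial. To our knowledge, a polynomial factor is new even
for unrestricted graphs. In contrast, the ordinary crossing number of a
near-planar cubic graph can be computed in polynomial time~\cite{R96,CM11}. The
construction also yields explicit near-planar cubic graphs with local crossing
number $\Omega(N^{1/8}/\log N)$ (Theorem~\ref{thm:explicit}).

Our proof has two parts. The first concerns a problem without crossings: can a
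properly 5-colored graph be made planar by identifying vertices of the same
color? We reduce satisfiability to this problem. A clause becomes a path that
has to take a shortcut at a satisfying variable. Clause paths of a similar kind,
and the use of one extra edge to force two planar graphs to interact, appear in
the work of Cabello and Mohar~\cite{CM13}.

The second part replaces a vertex of color $i$ by a grid of width $M^i$, for a
large number $M$. We do not try to stop grids of equal width from crossing;
their crossings simulate the identifications. For grids of different widths, a
random path in the narrow grid is unlikely to cross a random path in the wide
one. Averaging over paths goes back to Leighton~\cite{L84}, and bundles of paths
of different widths and lengths are used in~\cite{UW21,GKO25}. The additional
ingredient here is to join grids of different widths by binary trees. These are
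so shallow that a grid of intermediate width cannot pass through the joint.

Section~\ref{sect:prelim} fixes the terminology. Section~\ref{sect:fold} treats
colored graphs, and Section~\ref{sect:cubic} transfers the result to cubic
graphs. Section~\ref{sect:disc} lists what remains open.

\section{Preliminaries}\label{sect:prelim}

Graphs are finite and simple, and logarithms have base two. In a
\df{drawing}, edges are simple arcs that avoid all vertices other than their
ends. Two edges meet only in common ends and in finitely many proper crossings,
and no three edges cross in one point. We allow adjacent edges to cross and two
edges to cross repeatedly. This makes no difference for 1-planarity and only
strengthens our lower bounds. The \df{planarization} of a drawing is the plane
multigraph obtained by turning each crossing into a vertex. A \df{rotation
system} specifies the counterclockwise order of the edges at each vertex.

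If $G'$ contains a subdivision of $G$ in which each edge of $G$ becomes a path
with at most $\ell$ edges, then
\begin{equation}\label{eq:subdiv}
\lcr(G)\le \ell\cdot\lcr(G').
\end{equation}
Indeed, it suffices to draw each edge along its path and to cut off any loops.

A \df{colored graph} is a graph $H$ with a proper coloring
$c\colon V(H)\to\{0,1,2,3,4\}$. A \df{folding} of $H$ is a map from $V(H)$ to the
vertices of a planar colored graph that preserves colors and sends edges to
edges. We call $H$ \df{foldable} if it has a folding. For example, every graph
that uses only four colors folds onto $K_4$, while $K_5$ is not foldable.

A colored graph $H$ is \df{hinged} if some vertex $z$ of color $0$ can be split
into two vertices $z'$ and $z''$, each receiving at least one of the edges at
$z$, so that the resulting graph $H^\circ$ is connected and planar. A hinged
graph is always given together with such a split.

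\section{Recognizing Foldable Graphs Is NP-Hard}\label{sect:fold}

This section contains the logical part of the reduction.

\begin{theorem}\label{thm:fold}
Given a formula $\Phi$ in conjunctive normal form, one can construct in
polynomial time a hinged colored graph $H_\Phi$ that is foldable if and only if
$\Phi$ is satisfiable.
\end{theorem}

Let $x_1,\dots,x_n$ be the variables. We may assume that $n\ge2$, that there is
at least one clause, and that no variable occurs twice in a clause. The graph
$H_\Phi$ consists of a frame and one path for each clause.

The \df{frame} contains, for $i=0,\dots,n$, a copy of $K_4$ on vertices
$a_i,b_i,t_i,f_i$ of colors $0,1,2,3$, respectively. Write $A_i$ for the
triangle $a_it_if_i$ and $B_i$ for the triangle $b_it_if_i$. For
$i=1,\dots,n$, the frame also contains the edge $b_{i-1}a_i$ and a vertex $h_i$
of color $4$ adjacent to all six vertices of $B_{i-1}$ and $A_i$.

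The \df{clause path} of a clause $C$ is
\[
a_0=p_1,\ (r_1),\ q_1,\ p_2,\ (r_2),\ q_2,\ \dots,\ p_n,\ (r_n),\ q_n=b_n ,
\]
where all inner vertices are new. Each $p_i$ has color $0$ and each $q_i$ has
color $1$. The vertex $r_i$ is present only if $x_i$ occurs in $C$. It has color
$2$ if the occurrence is positive and color $3$ if it is negative.

The idea is as follows. The path $a_0,b_0,a_1,b_1,\dots,a_n,b_n$ of the frame
has $n+1$ pairs of vertices of colors $0$ and $1$, while a clause path has only
$n$. A clause path must therefore take a shortcut. Identifying $t_{i-1}$ with
$t_i$ opens a shortcut for the clauses containing $x_i$, and identifying
$f_{i-1}$ with $f_i$ opens one for the clauses containing $\neg x_i$. Planarity
does not allow both.

\begin{lemma}\label{lem:frame}
The frame is planar. Moreover, for every truth assignment it has a folding that
identifies $t_{i-1}$ with $t_i$ whenever $x_i$ is true, and $f_{i-1}$ with $f_i$
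whenever $x_i$ is false.
\end{lemma}

\begin{proof}
To \df{stack} a new vertex on a triangular face is to place it in the face and
join it to the three corners. Start with a plane $K_4$ on $a_0,b_0,t_0,f_0$, in
which $B_0$ bounds a face. In round $i=1,\dots,n$, stack
\[
\begin{gathered}
h_i \text{ on } b_{i-1}t_{i-1}f_{i-1},\qquad
a_i \text{ on } b_{i-1}t_{i-1}h_i,\qquad
t_i \text{ on } a_it_{i-1}h_i,\\
f_i \text{ on } a_it_ih_i,\qquad
b_i \text{ on } a_it_if_i,
\end{gathered}
\]
in this order. Each step creates the face needed in the next one, and $B_i$
bounds a face at the end of the round. The result is a plane graph containing
the frame.

For the second claim, modify round $i$ as follows. If $x_i$ is true, omit the
third step and let $t_{i-1}$ serve as $t_i$. If $x_i$ is false, do the same with
the letters $t$ and $f$ exchanged. The resulting plane graph is properly colored
and contains the image of every edge of the frame.
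\end{proof}

Next consider an arbitrary folding of the frame into a graph $P$ embedded in the
sphere. We denote a vertex and its image by the same symbol; vertices of
different colors have different images. For $0\le i<n$, let $\cB_i$ be the
closed disk bounded by $B_i$ that contains $a_i$. For $1\le i\le n$, let $\cA_i$
be the closed disk bounded by $A_i$ that contains $h_i$.

\begin{lemma}\label{lem:nested}
In every folding of the frame, the following hold for $1\le i\le n$.
\begin{enumerate}[(i)]
\item $t_{i-1}\ne t_i$ or $f_{i-1}\ne f_i$.
\item $b_i\notin\cA_i$, and no vertex of $A_i$ lies in the interior of
$\cB_{i-1}$.
\item $\cB_{i-1}\subseteq\cA_i$ and, if $i<n$, also $\cA_i\subseteq\cB_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (i) fails, then $b_{i-1},a_i,h_i,t_i,f_i$ form a $K_5$ in $P$.

Two distinct vertices that are both adjacent to all three vertices of a triangle
lie on opposite sides of it. Otherwise, adding a third such vertex on the empty
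side would give a plane $K_{3,3}$. Applying this to $A_i$ with $h_i,b_i$ and to
$B_{i-1}$ with $a_{i-1},h_i$, we obtain $b_i\notin\cA_i$ and
$h_i\notin\cB_{i-1}$. The vertices of $A_i$ are adjacent to $h_i$, so (ii)
follows.

For (iii), let $\cD,\cD'$ be closed disks bounded by triangles of $P$. We claim
that $\cD\subseteq\cD'$ whenever no vertex of $\partial\cD'$ is interior to $\cD$
and some vertex of $\partial\cD$ is interior to $\cD'$. Since $P$ is simple, an
edge that meets the interior of $\cD$ has an end there. Hence the interior of
$\cD$ avoids $\partial\cD'$. It is connected and meets the interior of $\cD'$,
which proves the claim.

Take $\cD=\cB_{i-1}$ and $\cD'=\cA_i$. The first condition holds by (ii). The
vertex $b_{i-1}$ is adjacent to $h_i$ and its color does not occur on $A_i$, so
it is interior to $\cA_i$. Thus $\cB_{i-1}\subseteq\cA_i$. Now take $\cD=\cA_i$
and $\cD'=\cB_i$. None of $b_i,t_i,f_i$ is interior to $\cA_i$, and $a_i$ is
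interior to $\cB_i$. Thus $\cA_i\subseteq\cB_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fold}]
Split $z=a_0$ so that $z'$ receives the edges of the frame and $z''$ the edges of
the clause paths. The result consists of the frame and a bundle of parallel
paths from $z''$ to $b_n$. These two connected planar graphs share only $b_n$, so
$H_\Phi$ is hinged.

Suppose that $\Phi$ is satisfiable, and fold the frame by Lemma~\ref{lem:frame}
according to a satisfying assignment. Consider a clause that is satisfied by the
variable $x_j$. Map the pair $(p_i,q_i)$ of its path to
\[
(a_{i-1},b_{i-1})\ \text{ if } i<j,\qquad
(a_{j-1},b_j)\ \text{ if } i=j,\qquad
(a_i,b_i)\ \text{ if } i>j .
\]
Map $r_j$ to $t_{j-1}=t_j$ if $x_j$ is true and to $f_{j-1}=f_j$ if it is false.
For $i\ne j$, the images of $p_i$ and $q_i$ lie in one copy of $K_4$; map $r_i$,
if present, to the vertex of its color in this copy. Every edge is mapped to an
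edge, $p_1$ is mapped to $a_0$, and $q_n$ is mapped to $b_n$. Hence $H_\Phi$ is
foldable.

Conversely, consider a folding of $H_\Phi$, and let $x_i$ be true if and only if
$t_{i-1}=t_i$. Suppose that some clause is not satisfied. We show by induction
that its path has $p_i\in\cB_{i-1}$ and $q_i\in\cA_i$ for all $i$. Initially,
$p_1=a_0\in\cB_0$.

Assume that $p_i\in\cB_{i-1}$. Color $0$ does not occur on $B_{i-1}$, so $p_i$ is
interior to $\cB_{i-1}$, and the next vertex of the path lies in
$\cB_{i-1}\subseteq\cA_i$. If this vertex is $q_i$, then $q_i\in\cA_i$. Otherwise
it is $r_i$, and we claim that $r_i$ is interior to $\cA_i$. If not, $r_i$ is a
vertex of $A_i$, and by Lemma~\ref{lem:nested}(ii) it is also a vertex of
$B_{i-1}$. If $r_i$ has color $2$, this means $t_{i-1}=t_i$, so $x_i$ is true. If
$r_i$ has color $3$, it means $f_{i-1}=f_i$, so $x_i$ is false by
Lemma~\ref{lem:nested}(i). In both cases the clause would be satisfied. This
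proves the claim, and again $q_i\in\cA_i$. Color $1$ does not occur on $A_i$, so
$q_i$ is interior to $\cA_i$. For $i<n$ we conclude that
$p_{i+1}\in\cA_i\subseteq\cB_i$, completing the induction.

In particular, $b_n=q_n\in\cA_n$, contrary to Lemma~\ref{lem:nested}(ii). Hence
every clause is satisfied.
\end{proof}

\section{Recognizing Cubic 1-Planar Graphs Is NP-Complete}\label{sect:cubic}

We now prove the main result of the paper.

\begin{theorem}\label{thm:main}
For every $0<\varepsilon<1/8$, it is \NP-hard to distinguish, given a
3-connected near-planar cubic graph $G$ of order $N$, between $\lcr(G)\le1$ and
$\lcr(G)>N^{1/8-\varepsilon}$. For every fixed $k\ge1$, deciding $k$-planarity of
such graphs is \NP-complete.
\end{theorem}

Fix a hinged colored graph $H$ with $m$ edges and a power of two $M\ge2$. In
Section~\ref{sect:colors} we build a graph $G$ of maximum degree three. It is
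1-planar if $H$ is foldable, and otherwise its local crossing number is almost as
large as $M$. In Section~\ref{sect:thick} we make $G$ cubic and 3-connected at
the cost of a constant factor. Section~\ref{sect:finish} chooses $M$ and derives
the consequences.

\subsection{From Colors to Widths}\label{sect:colors}

Fix a planar embedding of $H^\circ$. The \df{width} of a vertex $v\in V(H)$ is
$w_v=M^{c(v)}$.

Let $v$ have degree $d$ and width $w$. The \df{wall} of $v$ has vertices
$\alpha_{ij},\beta_{ij}$ for $1\le i\le w$ and $1\le j\le dw$, and is the union of
the following paths:
\[
\begin{aligned}
\text{row } i&:\quad
\alpha_{i1},\beta_{i1},\alpha_{i2},\beta_{i2},\dots,\alpha_{i,dw},\beta_{i,dw},\\
\text{column } j&:\quad
\alpha_{1j},\beta_{1j},\alpha_{2j},\beta_{2j},\dots,\alpha_{wj},\beta_{wj}.
\end{aligned}
\]
Equivalently, the wall arises from a $w\times dw$ grid by splitting each vertex
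into two, one taking the top and left edges and the other the bottom and right
edges. It is planar, and every row meets every column. To the bottom vertex
$\beta_{wj}$ of each column we attach a new path with $mw$ edges, called a
\df{wire}. The other end of the wire is its \df{tip}.

Divide the columns into $d$ \df{blocks} of $w$ consecutive columns. Assign the
blocks, from left to right, to the edges at $v$ in their counterclockwise order.
For $v=z$, list the edges at $z'$ first and then those at $z''$.

Let $e=uv$ be an edge of $H$ with $c(u)<c(v)$. The \df{adapter} of $e$ consists of
$w_u$ complete binary trees with $w_v/w_u$ leaves each. Their depth is at most
$4\log M$. Draw them side by side in a rectangle, with the roots on one side and
the leaves on the opposite side. Identify the $w_u$ roots with the tips in the
block of $e$ at $u$, and the $w_v$ leaves with the tips in the block of $e$ at
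$v$. Do so in the order in which the wires and the adapter form a crossing-free
band along $e$.

Let $G$ be the resulting graph. It has maximum degree three. The walls, wires,
and adapters have at most $4mM^8$, $2m^2M^8$, and $2mM^4$ vertices, respectively,
so
\begin{equation}\label{eq:size}
|V(G)|\le 8m^2M^8 .
\end{equation}
Since $w_z=1$, the wall of $z$ is a single row. Let $e^*$ be the edge of this row
between the columns of $z'$ and those of $z''$. Deleting $e^*$ leaves one wall for
$z'$ and one for $z''$. Hence $G-e^*$ is connected, and following the embedding of
$H^\circ$ gives a planar embedding of it. Let $\rho$ be the rotation system of $G$
determined by the drawings of the walls, with their wires, and of the adapters
that are used in this embedding; the edge $e^*$ keeps its place in the row.

\begin{lemma}\label{lem:yes}
If $H$ is foldable, then $G$ has a 1-planar drawing with rotation system $\rho$
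in which $e^*$ is uncrossed.
\end{lemma}

\begin{proof}
Let $\varphi$ be a folding of $H$ into a plane graph $P$. Replace each vertex $X$
of $P$ by a small round disk $\Delta_X$ and each edge by a thin band between two
disks. In the band of $XY$, draw side by side the adapters of all edges of $H$
that are mapped to $XY$. Put their roots on the boundary of the disk of smaller
color and their leaves on the boundary of the other disk. Draw the walls of the
vertices in $\varphi^{-1}(X)$ just outside $\Delta_X$, away from the bands and
from each other, with the bottom vertices of their columns on
$\partial\Delta_X$. For all walls and adapters, use orientation-preserving copies
of the drawings that define $\rho$. So far there are no crossings.

Each wire of a vertex in $\varphi^{-1}(X)$ now has both ends on
$\partial\Delta_X$. Draw these wires as chords of $\Delta_X$ in general position.
All vertices in $\varphi^{-1}(X)$ have the same width $w$, and every edge of $H$
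has at most one end among them. Hence there are at most $mw$ chords, and each is
crossed fewer than $mw$ times. A wire has $mw$ edges, so its inner vertices can be
placed to leave at most one crossing on each edge. Only wires are crossed.
\end{proof}

\begin{lemma}\label{lem:no}
Let $\lambda=3m+4\log M$. If $G$ is $k$-planar and $8m^2\lambda k<M$, then $H$ is
foldable.
\end{lemma}

\begin{proof}
Fix a drawing of $G$ with at most $k$ crossings per edge. We first select paths
in $G$ that represent $H$ and have almost no crossings between different colors.
We then contract them to obtain a folding.

Make the following choices uniformly and independently. For each vertex of $H$,
choose a row of its wall. For each edge $e=uv$ with $c(u)<c(v)$, choose a leaf of
its adapter. The leaf determines two paths that end in it. The \df{high half} of
$e$ consists of the wire of $v$ ending in the leaf, together with its column. The
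\df{low half} consists of the tree path from the leaf to its root, the wire of
$u$ ending in this root, and the column of that wire. The \df{parts} of a vertex
$v$ are its chosen row and, for each edge at $v$, the half that enters the wall
of $v$. They receive the color $c(v)$. Parts of different vertices are disjoint,
except that the two halves of an edge share a leaf. Every part of $v$ has two
properties.
\begin{enumerate}[(a)]
\item It has at most $\lambda w_v$ edges. Indeed, a row has fewer than $2mw_v$
edges, and a half has at most $(m+2)w_v+4\log M$.
\item It contains any fixed edge of $G$ with probability at most $1/w_v$. Indeed,
the row is uniform among $w_v$ disjoint rows, and the column of a half is uniform
among the $w_v$ columns of a block. For a low half, the tree is also uniform among
$w_v$ disjoint trees.
\end{enumerate}

Consider two parts $S$ and $T$ of colors $i<j$ that are not the two halves of one
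edge. They are determined by different choices and are therefore independent. By
(a), for every outcome of $S$, at most $k\lambda M^i$ edges of $G$ cross $S$. By
(b), the probability that $T$ contains one of these edges is at most
\[
k\lambda M^{i}\cdot M^{-j}\le k\lambda/M .
\]
There are $|V(H)|+2m\le4m$ parts, and hence fewer than $8m^2$ pairs. As
$8m^2\lambda k<M$, we can fix the choices so that two parts of different colors
cross only if they are the halves of one edge.

Let $\Pi$ be the planarization of the drawing, and view the parts as walks in
$\Pi$. For each edge $uv$ with $c(u)<c(v)$, shorten the low half as follows. Start
at a vertex of its column that lies on the chosen row of $u$, move towards the
leaf, and stop just before the first vertex of $\Pi$ that lies on the high half.
The starting vertex belongs to the wall of $u$, so it is not on the high half.
Let $S_v\subseteq V(\Pi)$ be the set of vertices on the parts of $v$ after all low
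halves have been shortened.

Each $S_v$ is connected in $\Pi$, since every half belonging to $v$ meets the
chosen row of $v$. If $uv\in E(H)$, then an edge of $\Pi$ joins $S_u$ to $S_v$,
namely the edge at which the low half was stopped. Finally,
$S_u\cap S_v=\emptyset$ whenever $c(u)\ne c(v)$. Indeed, at a common vertex a part
of $u$ and a part of $v$ would cross or share a vertex of $G$. They would thus be
the halves of one edge, and these are disjoint after shortening.

For each color $i$, let $U_i$ be the union of the sets $S_v$ with $c(v)=i$. The
sets $U_i$ are pairwise disjoint. Contract every component of $\Pi[U_i]$ to a
vertex of color $i$, and delete all other vertices, loops, and repeated edges.
The result is planar. It is properly colored, because distinct components of
$\Pi[U_i]$ are not adjacent. Mapping each $v$ to the component that contains
$S_v$ is a folding of $H$.
\end{proof}

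\subsection{From Subcubic to Cubic}\label{sect:thick}

We construct a cubic graph $G^*$ by thickening $G_0=G-e^*$.

Replace each vertex of degree $d\in\{1,2,3\}$ in $G_0$ by a \df{junction}. This is
a prism, drawn as two concentric cycles of length $3d$ joined by a matching, in
which each edge of the outer cycle is subdivided by a vertex called a \df{port}.
Divide the ports into $d$ triples of consecutive ports, and assign the triples to
the incident edges in the order given by $\rho$.

Replace each edge of $G_0$ by a \df{cable}. First join its two triples of ports by
three edges running side by side without a twist. We call them \df{strands} and
number them $1,2,3$, with strand $2$ in the middle. Then add four \df{rungs}, each
joining two new subdivision vertices. In their order along the cable, the rungs
connect the strands $\{1,2\}$, $\{2,3\}$, $\{1,2\}$, and $\{2,3\}$; see
Figure~\ref{fig:cable}.

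Finally, at each end of $e^*$, subdivide an edge of the outer cycle of the
junction, outside the triples and at the position that $\rho$ gives to $e^*$. Join
the two new vertices by a single edge, which we again call $e^*$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.05]
  \foreach \y in {1,2,3} {
    \draw[thick,blue] (0.3,\y) -- (3.7,\y);
    \node[left] at (0.3,\y) {\small $\y$};
  }
  \foreach \x/\a/\b in {1.33/1/2,1.67/2/3,2.33/1/2,2.67/2/3} {
    \draw[thick,blue] (\x,\a) -- (\x,\b);
    \fill[blue] (\x,\a) circle (2pt);
    \fill[blue] (\x,\b) circle (2pt);
  }
  \begin{scope}[xshift=6cm]
    \foreach \y in {1,2,3} {
      \draw[thick,blue] (0.3,\y) -- (3.7,\y);
      \draw[thick,red] (\y,0.3) -- (\y,3.7);
    }
    \foreach \x/\a/\b in {1.33/1/2,1.67/2/3,2.33/1/2,2.67/2/3} {
      \draw[thick,blue] (\x,\a) -- (\x,\b);
      \draw[thick,red] (\a,\x) -- (\b,\x);
      \fill[blue] (\x,\a) circle (2pt);
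      \fill[blue] (\x,\b) circle (2pt);
      \fill[red] (\a,\x) circle (2pt);
      \fill[red] (\b,\x) circle (2pt);
    }
  \end{scope}
\end{tikzpicture}
\caption{A cable (left) and two cables that cross with at most one crossing per
edge (right).}
\label{fig:cable}
\end{figure}

\begin{lemma}\label{lem:cubic}
The graph $G^*$ is cubic, 3-connected, and near-planar, and its order is at most
$320m^2M^8$. Moreover,
\begin{enumerate}[(i)]
\item if $H$ is foldable, then $G^*$ is 1-planar;
\item if $H$ is not foldable, then $\lcr(G^*)\ge M/(3080\,m^3\log M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The graph is cubic by construction, and the planar embedding of $G_0$ gives one of
$G^*-e^*$. Before $e^*$ is added, a junction has at most $27$ vertices and a cable
has $8$ further vertices. Hence
$|V(G^*)|\le27|V(G)|+8|E(G)|+2\le40|V(G)|$, and \eqref{eq:size} gives the bound on
the order.

A cubic graph is 3-connected if and only if it is 3-edge-connected. Consider the
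cubic graph obtained before the rungs and $e^*$ are added, and delete two of its
edges. A prism is 3-edge-connected, so every junction remains connected unless the
deleted edges are the two junction edges at one port. In that case the port is
still attached by its strand to another, intact junction. Moreover, for every edge
of $G_0$, some strand still joins the main components of its two junctions. Since
$G_0$ is connected, the graph remains connected. Each rung, and also $e^*$, is then
added by subdividing two distinct edges and joining the new vertices. This
preserves 3-edge-connectivity: two edges cannot separate old vertices, and at least
three edges leave any nonempty set of the two new vertices. Thus $G^*$ is
3-connected.

For (i), take the drawing of $G$ from Lemma~\ref{lem:yes}. Draw the junctions in
small disks around the vertices and the cables in thin bands along the edges, and
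let $e^*$ follow its uncrossed arc. As the drawing has rotation system $\rho$, the
cables fit the ports without twisting. Where two edges of $G$ cross, the strands
of their cables form a $3\times3$ grid of crossings with four cells. Draw all rungs
of both cables in these cells, as in Figure~\ref{fig:cable}. That is, each cable
has its first two rungs between the first and second strand that it crosses, and
its last two rungs between the second and third. Each cell then contains one rung
of each cable, and these two rungs cross once. Consecutive crossings on a strand
are separated by an end of a rung. Every cable takes part in at most one such grid,
so the drawing is 1-planar.

For (ii), select $e^*$ and strand $1$ of every cable; the latter has three edges. At
most three selected paths end in any junction. Connect their ends by a minimal tree
in the junction. This yields a subdivision of $G$ in which every edge becomes a path
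with at most $26+3+26=55$ edges. By \eqref{eq:subdiv} and Lemma~\ref{lem:no},
\[
\lcr(G^*)\ge\frac{\lcr(G)}{55}\ge\frac{M}{440\,m^2\lambda},
\]
and $\lambda\le7m\log M$.
\end{proof}

\subsection{Completing the Proof}\label{sect:finish}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given a formula $\Phi$, let $H=H_\Phi$ be the graph from Theorem~\ref{thm:fold},
and let $m$ be its number of edges. Let $M$ be the least power of two with
$M\ge m^{\lceil1/\varepsilon\rceil}$, so that $m\le M^\varepsilon$. For fixed
$\varepsilon$, the graph $G^*$ can be constructed in polynomial time. By
Lemma~\ref{lem:cubic}, its order satisfies $N\le320M^{8+2\varepsilon}$, and hence
\[
N^{1/8-\varepsilon}\le3M^{1-7\varepsilon}.
\]
If $\Phi$ is satisfiable, then $G^*$ is 1-planar. Otherwise,
\[
\lcr(G^*)\ge\frac{M^{1-3\varepsilon}}{3080\log M},
\]
which exceeds $3M^{1-7\varepsilon}$ once $M$ is larger than a constant depending on
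$\varepsilon$. Adding unused variables to $\Phi$ ensures this and proves the first
claim.

In the same way we can ensure that $N^{1/8-\varepsilon}\ge k$ for any fixed $k$, so
$k$-planarity is \NP-hard for these graphs. It belongs to \NP, since a planarization
with at most $k$ crossings per edge is a certificate of polynomial size.
\end{proof}

Because of the gap, Theorem~\ref{thm:main} survives local changes of the graph. This
settles the complexity for every degree and every girth. Note that graphs of maximum
degree at most two are planar, and that no $d$-regular graph with $d\ge8$ is 1-planar,
as a 1-planar graph of order $N\ge3$ has at most $4N-8$ edges~\cite{PT97}.

\begin{corollary}\label{cor:range}
Deciding 1-planarity is \NP-complete
\begin{enumerate}[(i)]
\item for $d$-regular graphs, for each $d\in\{3,4,5,6,7\}$;
\item for cubic graphs of girth at least $g$, for each $g$ such that at least one of
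these graphs is 1-planar.
\end{enumerate}
\end{corollary}

\begin{proof}
We modify the graph $G^*$ from the proof of Theorem~\ref{thm:main} so that
1-planarity is preserved and the new graph contains a subdivision of $G^*$ with paths
of bounded length. By \eqref{eq:subdiv}, this suffices. Let $Q$ be a fixed 1-planar
graph from the class in question. For $d=4,5,6$ we can take $K_5$, $K_6$, and
$K_{2,2,2,2}$, and a 7-regular 1-planar graph is given in~\cite{FM07}. Let $Q'$ be
obtained from $Q$ by subdividing one edge with a vertex $s$. It has a 1-planar drawing
with $s$ on the outer face.

For (i), identifying the vertex $s$ of a new copy of $Q'$ with a vertex of a graph
raises the degree of that vertex by two and preserves 1-planarity. For odd $d$, we
apply this operation repeatedly to $G^*$. For even $d$, we first double the edges of a
perfect matching of $G^*$, which exists by Petersen's theorem, and then subdivide every
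edge once. Doubling leaves at most two crossings per edge, so the two steps together
preserve 1-planarity. All degrees are now two or four, and we raise them to $d$ as
before.

For (ii), subdivide every edge of $G^*$ with $g$ vertices, and join each of them by an
edge to the vertex $s$ of its own copy of $Q'$.
\end{proof}

Part (ii) applies to $g=7$, for example, since the McGee graph has order $24$ and is
therefore 1-planar~\cite{P26}. The construction also has a consequence that does not
refer to complexity.

\begin{theorem}\label{thm:explicit}
There are infinitely many 3-connected near-planar cubic graphs whose local crossing
number is $\Omega(N^{1/8}/\log N)$, where $N$ is the order.
\end{theorem}

\begin{proof}
Let $H$ be $K_5$ with five different colors. It is not foldable. It is hinged, because
splitting a vertex into two vertices of degree two gives a connected planar graph. The
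wall of color $4$ and Lemma~\ref{lem:cubic} show that $M^8\le N\le32000M^8$. Now apply
Lemma~\ref{lem:cubic}(ii) with $m=10$ for all powers of two $M\ge2$.
\end{proof}

A near-planar graph embeds in the torus. Hence toroidal graphs of bounded degree do not
have bounded local crossing number, a question raised by Hlin\v{e}n\'y and
Jedelsk\'y~\cite{HJ25}.

\section{Discussion}\label{sect:disc}

What is the best exponent in Theorem~\ref{thm:main}? We do not know whether $1/8$ is
optimal. It arises from five widths with consecutive ratios $M$, and our reduction needs
all five, since four-colored graphs always fold. The exponent cannot exceed $1/2$. Indeed,
recursive use of planar separators~\cite{LT79} places the vertices of a near-planar cubic
graph on a line so that $O(\sqrt N)$ edges pass over any point. If the edges are drawn as
semicircles, then every edge crossing $uv$ passes over $u$ or $v$, so the local crossing
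number is $O(\sqrt N)$.

Our instances have large treewidth, while 1-planarity is hard already for graphs of bounded
bandwidth~\cite{BCE18}. It would be interesting to know whether it is hard for cubic graphs
of bounded treewidth. Finally, our methods say nothing about small orders. In particular,
they do not decide the conjecture of~\cite{P26} that exactly two cubic graphs of order $30$
are non-1-planar.

\end{document}
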